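\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Minimax estimation of moments and distributions\\ in linear mixed models with arbitrary design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a linear mixed model with unknown distributions, the design decides what can be learned about the random effects and the errors. We determine the minimax risk for their cumulants and moments of every order, for every design and sample size, up to constants that do not depend on the design. The risk is an explicit function of the projection that defines the best linear unbiased predictor, and it is attained by polynomial estimating equations. This yields a necessary and sufficient condition for consistent estimation of the distributions themselves under an exponential moment bound. For a symmetric, compactly supported effect distribution and normal errors, we also find the minimax Wasserstein rate under every design with bounded columns.
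\end{abstract}

\section{Introduction}

The likelihood theory of linear mixed models rests on normal random effects and normal errors. Without this assumption, variances no longer describe the model. One then wants the skewness, the kurtosis and eventually the whole distribution of each random component. For variances there is a theory that covers general designs; see Rao \cite{rao} for MINQUE and Jiang \cite{jiang} for restricted maximum likelihood. Higher moments have mostly been studied one design at a time. Pukelsheim \cite{puk} and McCullagh and Pregibon \cite{mp} treated the third and fourth cumulants of regression errors. Cox and Hall \cite{ch} estimated cumulants in the one-way layout by homogeneous polynomials and raised the question of how to choose them. Wu, Stute and Zhu \cite{wsz} gave an answer for orders two to four in the one-way model with covariates and growing groups, where their estimators do as well as if the effects were observed. Rank conditions for identifying moments from linear combinations are due to Sz\'ekely and Rao \cite{sr}. For short panels, see Arellano and Bonhomme \cite{ab} and Botosaru and Powell \cite{bp}.

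The same problem arises in empirical Bayes regression, where one random factor has $q$ levels and there is no replication. Mukherjee, Sen and Sen \cite{mss} and Fan, Guan, Shen and Wu \cite{fgsw} proved, under conditions on the design, that nonparametric maximum likelihood is consistent for a compactly supported law. The work closest to ours is that of Fan, Shen, Wang and Wu \cite{fsww}, who estimate moments recursively from a triangular system of equations. Under design conditions they recover a sub-Gaussian law from $q^{1-o(1)}$ observations, and they show that this sample size is necessary for a broad class of designs.

We ask what can be learned about each random component of an arbitrary mixed model, and how accurately. For scalar effects the answer is short. Let $P$ be the projection that maps the vector of all standardized effects and errors to its best linear unbiased predictor. Let $J_r$ index the variables that share the $r$th unknown distribution, and put
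\begin{equation}\label{eq:G}
G_k(r,r')=\sum_{i\in J_r}\sum_{j\in J_{r'}}(P_{ij})^k .
\end{equation}
Then the minimax mean squared error for the $k$th cumulant of the $r$th distribution has the order of $[(I+G_k)^{-1}]_{rr}$, whatever the design. The paper is arranged in the following way.
\begin{itemize}
\item Section \ref{s21} introduces the model, which allows nested and crossed factors, random slopes and any number of fixed effects. It gives estimating equations of all orders and a finite-sample risk bound.
\item Section \ref{s22} contains the main result, Theorem \ref{t:minimax}: no estimator improves on this bound by more than a constant, under any design.
\item Section \ref{s23} gives exact constants when the leverages are close to one, and when each component is normal or has small leverages.
\item Section \ref{s31} characterizes the designs under which a distribution can be estimated consistently. Section \ref{s32} gives the minimax Wasserstein rate.
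\item Section \ref{s4} works out three examples. The proofs are collected in the Appendix.
\end{itemize}

Several tools are borrowed. Appell polynomials are classical \cite{at}, and our equations are triangular like those of \cite{fsww}. The lower bound uses a higher-order form of the data processing argument for Fisher information \cite{zamir}. The exact constant uses the freedom in representing a score that underlies \cite{abbn}. The passage between moments and Wasserstein distance follows \cite{kv,wy}.

\section{Minimax estimation of moments}

\subsection{Motivation and first results}\label{s21}

We observe a single vector
\begin{equation}\label{eq:model}
y=X\beta+\sum_{j\in J}Z_jb_j=X\beta+Zb\in\R^N .
\end{equation}
The matrices $X$ and $Z=(Z_j)_{j\in J}$ are known, $\beta$ is unknown, and the blocks $b_j$ of $b\in\R^m$ are independent and centered. The finite set $J$ is split into classes $J_0,J_1,\dots,J_s$. For $r\ge1$, the $q_r$ blocks in $J_r$ share an unknown law $F_r$ on $\R^{d_r}$. The blocks in $J_0$, which may be empty, are standard normal scalars. The errors are treated as one of the classes, with the unit vectors as columns. We write $F=(F_1,\dots,F_s)$ and $d=d_1+\dots+d_s$. A \emph{design} consists of $X$, $Z$ and the partition of $J$. Working values for the scales of the effects are absorbed into $Z$, as in MINQUE. They need not be correct.

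Let $Q$ project onto the orthogonal complement of the columns of $X$, and let $P$ be the orthogonal projection of $\R^m$ onto the row space of $QZ$. With $^+$ denoting the Moore--Penrose inverse,
\[
u=(QZ)^+y=Pb
\]
is the best linear unbiased predictor of $b$ under unit variances. It is equivalent to the residual vector $Qy$.

Tensors carry the Euclidean inner product and norm $|\cdot|$, while $\|\cdot\|_\nu$ is the $L^\nu$ norm of a random variable. For $k\ge2$, let $\kappa_{k,r}$ be the $k$th cumulant tensor of $F_r$, so that
\[
\kappa_k=(\kappa_{k,1},\dots,\kappa_{k,s})\in\Theta_k=\bigoplus_{r=1}^s\mathrm{Sym}^k(\R^{d_r}).
\]
For $\theta\in\Theta_k$, let $D_k\theta\in(\R^m)^{\otimes k}$ be the block diagonal tensor whose $j$th block is $\theta_r$ for $j\in J_r$, $r\ge1$, and zero for $j\in J_0$. Define
\[
T_k=P^{\otimes k}D_k,\qquad G_k=T_k^*T_k .
\]
For scalar effects, $G_k$ is the $s\times s$ matrix \eqref{eq:G}. The $k$th cumulant tensor of $u$ is $\Gamma_k(\kappa_k)$, where
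\[
\Gamma_k(\theta)=T_k\theta+\mathbf 1_{\{k=2\}}PI_0P
\]
and $I_0$ is the coordinate projection onto $J_0$.

Given symmetric tensors $\Gamma_2,\Gamma_3,\dots$, the symmetric Appell tensors $A_k$ are defined by the formal identity
\begin{equation}\label{eq:appell}
\exp\Big\{\ip tx-\sum_{l\ge2}\frac{\ip{\Gamma_l}{t^{\otimes l}}}{l!}\Big\}
=\sum_{k\ge0}\frac{\ip{A_k(x;\Gamma_2,\dots,\Gamma_k)}{t^{\otimes k}}}{k!}.
\end{equation}
Our estimating equations are
\begin{equation}\label{eq:ee}
T_k^*A_k\big(u;\Gamma_2(\hat\kappa_2),\dots,\Gamma_k(\hat\kappa_k)\big)=0,\qquad k=2,3,\dots .
\end{equation}
The last argument enters $A_k$ only through the summand $-\Gamma_k$. Hence \eqref{eq:ee} is solved recursively by
\[
\hat\kappa_k=G_k^+T_k^*A_k\big(u;\Gamma_2(\hat\kappa_2),\dots,\Gamma_{k-1}(\hat\kappa_{k-1}),\Gamma_k(0)\big).
\]
To protect against directions with little information, we finally put
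\[
\tilde\kappa_k=(I+G_k)^{-1}G_k\hat\kappa_k .
\]

For scalar effects no tensors have to be computed. Let $\hat c_{lj}$ be the $j$th diagonal entry of $\Gamma_l(\hat\kappa_l)$, that is, the fitted $l$th cumulant of $u_j$. Then \eqref{eq:ee} says that the univariate polynomials $A_k(u_j;\hat c_{2j},\dots,\hat c_{kj})$ sum to zero over each class $J_r$, $r\ge1$. For $k=2$ these are the MINQUE equations. The next two are
\begin{align*}
(G_3\hat\kappa_3)_r&=\sum_{j\in J_r}(u_j^3-3\hat c_{2j}u_j),\\
(G_4\hat\kappa_4)_r&=\sum_{j\in J_r}(u_j^4-6\hat c_{2j}u_j^2-4\hat c_{3j}u_j+3\hat c_{2j}^2).
\end{align*}

Both the upper and the lower bounds depend on the next lemma. For $\bi\in\{1,\dots,m\}^l$, let $J(\bi)$ be the set of blocks that contain at least one of the coordinates $i_1,\dots,i_l$. Call a random tensor $Y=(Y_\bi)$ \emph{degenerate} if each $Y_\bi$ is a function of $(b_j)_{j\in J(\bi)}$ whose expectation over any single one of these blocks is zero.

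\begin{lem}\label{l:deg}
If $Y$ is degenerate of order $l\ge1$, $S$ is nonrandom and $\nu\ge2$, then
\[
\|\ip SY\|_\nu\le(\nu ld)^{l/2}\,|S|\,\max_\bi\|Y_\bi\|_\nu .
\]
\end{lem}

\begin{theorem}\label{t:upper}
There is a constant $C$, depending only on $d$, with the following property. Let $k\ge2$, $B\ge1$ and $\int|x|^{2k}\,dF_r\le B^{2k}$ for all $r$. Then, for every design and every $\beta$,
\[
\E\big|G_k^{1/2}(\hat\kappa_k-\kappa_k)\big|^2+\E\big|(I+G_k)^{1/2}(\tilde\kappa_k-\kappa_k)\big|^2\le(Bk)^{Ck}.
\]
\end{theorem}

\begin{rem}
The bound does not involve $G_2,\dots,G_{k-1}$. It holds even when the cumulants of lower order, which \eqref{eq:ee} uses, cannot be estimated. The reason is that they enter only through the tensors $T_l\hat\kappa_l$, whose errors are always bounded in probability.
\end{rem}

\subsection{Estimation of $\kappa_k$ and $\gamma_r^k$}\label{s22}

Let $v_{k,r}$ be the largest eigenvalue of the $r$th diagonal block of $(I+G_k)^{-1}$. When $d_r=1$ this is a diagonal entry, and we write $\gamma_r^k$ for the $k$th moment of $F_r$. Let $\W_\nu$ be the Wasserstein distance of order $\nu$. Let $\mathcal P_{2k}$ be the space of all $F$ with centered components and finite moments of order $2k$, with the metric $\max_r\W_{2k}(F_r,F_r')$. For a real functional $\vartheta$ and $\mathcal U\subset\mathcal P_{2k}$, put
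\[
R(\vartheta,\mathcal U)=\inf_{\hat\vartheta}\ \sup_{\beta,\,F\in\mathcal U}\E\big(\hat\vartheta(y)-\vartheta(F)\big)^2,
\]
where the infimum is over all estimators.

\begin{theorem}\label{t:minimax}
Let $k\ge2$, and let $\mathcal U\subset\mathcal P_{2k}$ be nonempty, open and bounded. For every design and every $c\in\Theta_k$,
\begin{equation}\label{eq:main}
R\big(\ip c{\kappa_k},\mathcal U\big)\asymp\ip c{(I+G_k)^{-1}c},
\end{equation}
and $\ip c{\tilde\kappa_k}$ attains this order. If $d_r=1$, then also
\begin{equation}\label{eq:mom}
R(\gamma_r^k,\mathcal U)\asymp\sum_{2\le l\le k,\ l\ne k-1}v_{l,r}.
\end{equation}
The implied constants depend only on $k$, $d$ and $\mathcal U$.
\end{theorem}

Since $\mathcal U$ may be any small ball, the same rate holds near every $F$.

The obstacle to a lower bound is that $G_k$ may be small in some direction while other $G_l$ are arbitrarily large. Two competing laws must then differ in the $k$th cumulant and agree exactly in infinitely many others. By the theorem of Marcinkiewicz, no such perturbation of a normal law exists for $k\ge3$. It does exist for laws with exponential tails. Put $\ell_\tau(x)=(2\tau)^{-d_r}e^{-|x|_1/\tau}$ on $\R^{d_r}$, where $|x|_1=\sum_a|x_a|$.

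\begin{lem}\label{l:family}
Let $k\ge2$ and $\tau>0$. There are $\eta>0$ and centered probability densities $f_{r,\theta}$ on $\R^{d_r}$, indexed by $\theta=(\theta_2,\dots,\theta_k)\in\Theta_2\oplus\dots\oplus\Theta_k$ with $|\theta|\le\eta$, such that $f_{r,0}$ is symmetric and the characteristic functions satisfy
\begin{equation}\label{eq:cf}
\widehat f_{r,\theta}(t)=\widehat f_{r,0}(t)\exp\Big\{\sum_{l=2}^k\frac{\mathrm i^l}{l!}\ip{\theta_{l,r}}{t^{\otimes l}}\Big\}.
\end{equation}
Moreover, $\frac12\ell_\tau\le f_{r,\theta}\le\frac32\ell_\tau$, and $|\partial^\alpha f_{r,\theta}|\le C_\alpha\ell_\tau$ for every multi-index $\alpha$, with $C_\alpha$ free of $\theta$.
\end{lem}

\subsection{Exact constants}\label{s23}

In this section all effects are scalar, and we consider a sequence of designs, indexed by $n$, with $s$ fixed. We call $h_j=P_{jj}\in[0,1]$ the \emph{leverage} of $b_j$. If most leverages are close to one, nothing is lost by not observing the effects.

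\begin{theorem}\label{t:oracle}
Let $F\in\mathcal P_{2k}$. Assume that $q_r\to\infty$ and $q_r^{-1}\sum_{j\in J_r}h_j\to1$ for $r=1,\dots,s$. Then
\[
q_r^{1/2}(\hat\kappa_{k,r}-\kappa_{k,r})=q_r^{-1/2}\sum_{j\in J_r}A_k(b_j;\kappa_{2,r},\dots,\kappa_{k,r})+o_{\mathbb P}(1).
\]
\end{theorem}

The right-hand side is also the expansion of the empirical cumulant of the unobserved $b_j$. By the delta method, the corresponding moment estimators are asymptotically normal with the same variances as the empirical central moments.

If the leverages are small, individual effects cannot be recovered. The weights in \eqref{eq:ee} are still optimal, provided the working variances are correct.

\begin{theorem}\label{t:exact}
Let all components of $F^0\in\mathcal P_{2k}$ have variance one, and let $\mathcal U_\rho$ be the ball of radius $\rho$ around $F^0$. Assume that the smallest eigenvalue of $G_k$ tends to infinity. For each $r$, assume that $F_r^0$ is normal or that $\max_{j\in J_r}h_j\to0$. Then, for any sequence $c=c_n\ne0$,
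\[
\liminf_{n\to\infty}\frac{R(\ip c{\kappa_k},\mathcal U_\rho)}{k!\,\ip c{G_k^{-1}c}}\ge1\quad\text{for every }\rho>0,
\]
and
\[
\lim_{\rho\to0}\limsup_{n\to\infty}\sup_{\beta,\,F\in\mathcal U_\rho}\frac{\E\ip c{\hat\kappa_k-\kappa_k}^2}{k!\,\ip c{G_k^{-1}c}}=1 .
\]
\end{theorem}

\begin{rem}
At the normal model, Theorem \ref{t:exact} needs no condition beyond the one that Theorem \ref{t:minimax} shows to be necessary for uniformly consistent estimation of $\kappa_k$. For a nonnormal class with intermediate leverages we obtain the rate, but not the exact constant.
\end{rem}

\section{Estimation of distributions}

\subsection{Consistent estimation of $F_r$}\label{s31}

Let $\mathcal E$ be the class of centered laws with $\int e^{|x|}\,dF_r\le3$. We write $F\in\mathcal E$ if all components belong to this class. On the line it contains the standard normal law and all centered laws on $[-1,1]$.

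\begin{theorem}\label{t:iff}
Consider any sequence of designs with $s,d_1,\dots,d_s$ fixed, and fix $r\ge1$. The following statements are equivalent.
\begin{enumerate}
\item[\textup{(i)}] There are estimators with $\sup_{\beta,\,F\in\mathcal E}\E\,\W_1(\hat F_r,F_r)\to0$.
\item[\textup{(ii)}] There are estimators with $\sup_\beta\E[\W_1(\hat F_r,F_r)\wedge1]\to0$ for each $F\in\mathcal E$.
\item[\textup{(iii)}] $v_{k,r}\to0$ for every $k\ge2$.
\end{enumerate}
\end{theorem}

With one unknown scalar law, the condition for even $k$ can be read from the leverages. Put
\[
L_k=\sum_{j\in J_1}h_j^k .
\]

\begin{cor}\label{c:lev}
Let $s=d_1=1$. Then $L_k\le G_k\le L_{k-1}$ for even $k$. The symmetric laws in $\mathcal E$ can be estimated consistently, in either sense of Theorem \ref{t:iff}, if and only if $L_k\to\infty$ for every $k$.
\end{cor}

\subsection{The minimax rate for $F_1$}\label{s32}

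Now let all effects be scalar. Assume that the model contains errors, which belong to $J_0$ or form one of the classes $J_2,\dots,J_s$. Assume also that the columns of the first class satisfy $|Z_j|\le1$. Define
\[
K_*=\max\big(\{1\}\cup\{k\ge1:L_k\ge k^k\}\big).
\]

\begin{theorem}\label{t:rate}
\textup{(a)} Let $s=1$, and let $F_1$ range over the symmetric laws on $[-1,1]$. For every such design,
\[
\inf_{\hat F_1}\sup_{\beta,F}\E\,\W_1(\hat F_1,F_1)\asymp\frac1{K_*},
\]
with absolute constants.

\textup{(b)} Let $s\ge1$. Let $F_1$ range over the centered laws on $[-1,1]$, and $F_2,\dots,F_s$ over $\mathcal E$. The lower bound in \textup{(a)} holds for every such design. The upper bound holds if, for some $\alpha\ge0$,
\begin{equation}\label{eq:reg}
v_{k,1}\le k^{\alpha k}/L_k\qquad\text{for }2\le k\le K_* .
\end{equation}
The constants depend only on $s$ and $\alpha$.
\end{theorem}

\begin{rem}
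Some condition is needed in (b). If the columns of the first class come in pairs $z,-z$, then $F_1$ and its reflection produce the same data. If they are the unit vectors, then $F_1$ cannot be separated from an unknown error law.
\end{rem}

\begin{rem}
We have $K_*\to\infty$ exactly when all $L_k\to\infty$. For the designs of this section, the criterion of Corollary \ref{c:lev} therefore holds for every class of symmetric laws that lies in $\mathcal E$ and contains those on $[-1,1]$. This includes sub-Gaussian classes.
\end{rem}

\section{Examples}\label{s4}

Let $p$ be the rank of $X$. Including the fixed effects replaces the projection $P$ by a smaller one and lowers its trace by at most $p$. Thus it adds at most $p$ to $\sum_{j\in J_r}(1-h_j)$.

\medskip\noindent\emph{One-way layout.} Take $n$ groups of sizes $l_1,\dots,l_n$. Without fixed effects, the kernel of $Z$ in group $i$ is spanned by $(1,-1,\dots,-1)$. Hence $1-h_j=1/(l_i+1)$ for the effect and for each error in that group. Theorem \ref{t:oracle} applies if $n^{-1}\sum_il_i^{-1}\to0$ and $p=o(n)$. This gives the limit variances of \cite[Theorems 2.2--2.4]{wsz} and their analogues of all orders, with no further assumption on the covariates.

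\medskip\noindent\emph{Two crossed factors.} Let $\bar Z$ be the incidence matrix of an arbitrary two-way table with $q_1$ rows and $q_2$ columns. Let level $j$ be observed together with $n_j\ge1$ distinct levels of the other factor. Without fixed effects, $1-h_j$ is the $j$th diagonal entry of $(I+\bar Z'\bar Z)^{-1}$, so
\[
\frac1{1-h_j}=\min_{x:\,x_j=1}\big(|x|^2+|\bar Zx|^2\big)\ge1+\frac{n_j}2 .
\]
The errors satisfy $\sum(1-h_j)\le q_1+q_2$. Hence Theorem \ref{t:oracle} applies if $q_1,q_2\to\infty$, $p=o(q_1\wedge q_2)$ and the average of $1/n_j$ over each factor tends to zero. The table may be unbalanced or disconnected.

\medskip\noindent\emph{More effects than observations.} In this case we obtain explicit rates.

\begin{theorem}\label{t:random}
Let $y=\sum_{j=1}^qz_jb_j+\varepsilon\in\R^N$ with $q\ge N\to\infty$, where the $z_j$ are independent and uniform on the unit sphere. The errors may be standard normal or have an unknown law. All risks are conditional on the design. For each fixed $k\ge3$, the risk \eqref{eq:main} for $\kappa_{k,1}$ has, in probability, the exact order
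\[
\min\{1,\ q^{k-1}/N^k\}.
\]
With probability tending to one, the minimax risk in Theorem \ref{t:rate}\textup{(b)} has the exact order
\[
\frac{\log(q/N)+\log\log q}{\log q}.
\]
\end{theorem}

Thus the third cumulant requires $N\gg q^{2/3}$ and the fourth $N\gg q^{3/4}$. The last rate tends to zero exactly when $N=q^{1-o(1)}$, which is the threshold found in \cite{fsww}.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{proof}[Proof of Lemma \ref{l:deg}]
We use the inequality of Rio \cite{rio}: if $\nu\ge2$ and $\E(\zeta\mid\xi)=0$, then
\[
\|\xi+\zeta\|_\nu^2\le\|\xi\|_\nu^2+(\nu-1)\|\zeta\|_\nu^2 .
\]
For $H\subset J$, put $Y_H=\sum_{J(\bi)=H}S_\bi Y_\bi$. Split $\sum_HY_H$ according to whether $H$ contains the first block, and apply the inequality. Split each of the two parts according to the second block, and continue. Degeneracy provides the conditional centering at each step. This gives
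\[
\Big\|\sum_HY_H\Big\|_\nu^2\le\sum_H(\nu-1)^{|H|}\|Y_H\|_\nu^2 .
\]
Only sets with $|H|\le l$ occur, and each $Y_H$ has at most $(ld)^l$ summands. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:upper}]
Write $K$ for the order in the theorem. For $l\le K$, let $V_l$ be the $l$th Appell tensor of $b$, formed with the true cumulants of $b$. Replacing $t$ by $Pt$ in \eqref{eq:appell} shows that $U_l=P^{\otimes l}V_l$ is the corresponding tensor of $u$.

For $b$, the series \eqref{eq:appell} is a product over the blocks. Each factor has expectation one as a formal series up to degree $K$. Therefore $V_l$ is degenerate for $1\le l\le K$.

Every coordinate of $b$ has $L^{2K}$ norm at most $B'=B\sqrt{2K}$. By the moment--cumulant formula, joint cumulants of order $a\le K$ are bounded by $(K^2B')^a$. An entry of $V_l$ is a signed sum, over at most $K^l$ set partitions, of products of coordinates and cumulants. By H\"older's inequality its $L^{2K/l}$ norm is at most $(K^3B')^l$. Put $M=(K+1)^d$ and $\Lambda=2\sqrt d\,K^4BM$. Lemma \ref{l:deg} yields
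\begin{equation}\label{eq:V}
\|\ip S{V_l}\|_{2K/l}\le\Lambda^l|S|,\qquad1\le l\le K .
\end{equation}

Let $\mathcal L_l$ be the range of $T_l$. It consists of symmetric tensors and has dimension at most $M$. Let $\Pi_l$ be the orthogonal projection onto it, and put $\Delta_l=T_l(\hat\kappa_l-\kappa_l)\in\mathcal L_l$. The series \eqref{eq:appell} for $u$ with estimated cumulants is the series with true cumulants multiplied by $\exp\{-\sum_l\ip{\Delta_l}{t^{\otimes l}}/l!\}$. By \eqref{eq:ee}, $\Pi_k$ annihilates its coefficient of degree $k$. Hence
\begin{equation}\label{eq:rec}
\frac{\Delta_k}{k!}=\sum_{a\ge0}\frac{(-1)^a}{a!}\sum_{l_0,\dots,l_a}
\Pi_k\Big(\frac{U_{l_0}}{l_0!}\otimes\frac{\Delta_{l_1}}{l_1!}\otimes\dots\otimes\frac{\Delta_{l_a}}{l_a!}\Big),
\end{equation}
where $U_0=1$, $l_0\ge0$, $2\le l_1,\dots,l_a\le k-1$ and $l_0+\dots+l_a=k$.

Fix nonrandom orthonormal bases of the spaces $\mathcal L_l$. Expanding in these bases gives
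\begin{equation}\label{eq:basis}
\big|\Pi_k(U_{l_0}\otimes\Delta_{l_1}\otimes\dots\otimes\Delta_{l_a})\big|
\le\sum_{S,E_1,\dots,E_a}\big|\ip S{U_{l_0}\otimes E_1\otimes\dots\otimes E_a}\big|\prod_{i=1}^a|\Delta_{l_i}|,
\end{equation}
where $S$ and $E_i$ run through the bases of $\mathcal L_k$ and $\mathcal L_{l_i}$. Each inner product on the right equals $\ip{S'}{V_{l_0}}$ for a nonrandom $S'$ with $|S'|\le1$. For a given $a$, there are at most $K^aM^{a+1}\le(\Lambda/2)^{a+1}$ choices of orders and basis elements.

We claim that $x_k=\|\,|\Delta_k|\,\|_{2K/k}/k!$ satisfies $x_k\le\Lambda^{4k-3}$ for $2\le k\le K$. Assume this for the smaller orders. By \eqref{eq:V}--\eqref{eq:basis} and H\"older's inequality,
\[
x_k\le\sum_{a\ge0}(\Lambda/2)^{a+1}\max_{l_0}\Lambda^{l_0+4(k-l_0)-3a}
=\sum_{a\ge0}2^{-a-1}\max_{l_0}\Lambda^{4k+1-3l_0-2a},
\]
where only the pairs $(a,l_0)$ that occur in \eqref{eq:rec} are counted. If $a=0$, then $l_0=k\ge2$. If $a=1$, then $l_0\ge1$. So $3l_0+2a\ge4$ in all cases, and the claim follows.

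Since $|\Delta_K|=|G_K^{1/2}(\hat\kappa_K-\kappa_K)|$, the first term in the theorem is at most $(K!\Lambda^{4K})^2$. For the second, note that
\[
(I+G_K)^{1/2}(\tilde\kappa_K-\kappa_K)=(I+G_K)^{-1/2}\{G_K(\hat\kappa_K-\kappa_K)-\kappa_K\}
\]
has norm at most $|\Delta_K|+|\kappa_K|$, and that $|\kappa_K|\le(\sqrt d\,K^2B')^K$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:family}]
For $|\theta|\le1$, let $g_\theta$ be the real function on $\R^{d_r}$ with Fourier transform
\[
\exp\Big\{-\Big(\sum_at_a^2\Big)^k+\sum_{l=2}^k\frac{\mathrm i^l}{l!}\ip{\theta_{l,r}}{t^{\otimes l}}\Big\}.
\]
This transform is entire. Where all $|\mathrm{Im}\,t_a|\le1$, its modulus is at most $C\exp(-|\mathrm{Re}\,t|^{2k}/2)$. Shifting the contours in the inversion formula gives $|\partial^\alpha g_\theta(x)|\le C_\alpha e^{-|x|_1}$, uniformly in $\theta$. Also, $\int g_\theta=1$, $\int xg_\theta=0$ and $g_0$ is symmetric.

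The function $g_\theta$ may take negative values, but convolution with a wide Laplace density removes them. Indeed, $|\ell_\sigma(x-z)/\ell_\sigma(x)-1|\le e^{|z|_1/\sigma}-1$. For a large fixed $\sigma\ge2$, therefore,
\[
\Big|\frac{g_\theta*\ell_\sigma}{\ell_\sigma}-1\Big|\le\int|g_\theta(z)|\big(e^{|z|_1/\sigma}-1\big)\,dz\le\frac12 .
\]
In the same way, $|\partial^\alpha g_\theta*\ell_\sigma|\le C_\alpha'\ell_\sigma$. This proves the lemma for $\tau=\sigma$. Rescaling $x$ by $\tau/\sigma$ and $\theta_l$ by $(\tau/\sigma)^l$ gives the general case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:minimax}]
The upper bound in \eqref{eq:main} follows from Theorem \ref{t:upper} and the Cauchy--Schwarz inequality. Since $F_r$ is centered, $\gamma_r^k$ is a polynomial in the $\kappa_{l,r}$ with $l\le k$, $l\ne k-1$. Truncating each $\tilde\kappa_{l,r}$ to a bounded interval that contains its possible true values, and substituting, gives the upper bound in \eqref{eq:mom}.

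\emph{Removal of $\beta$.} Give $X\beta$ the prior $\mathcal N(0,\sigma^2(I-Q))$. As $\sigma\to\infty$, the total variation distance between the laws of $(Qy,(I-Q)y)$ and $(Qy,X\beta)$ tends to zero for each $F$. In the second pair, $X\beta$ is independent noise. Consequently, for a bounded loss and any prior on $F$, the prior average of $\sup_\beta(\text{risk})$ is at least the Bayes risk when only $u$ is observed. Our targets are bounded, so estimators may be truncated. In all lower bounds it thus suffices to consider estimators based on $u$.

\emph{An information inequality.} Take $F^0\in\mathcal U$ and put $F_\theta=(F_r^0*f_{r,\theta})_{r\le s}$. For small $\tau$ the whole family lies in $\mathcal U$. By \eqref{eq:cf}, $\kappa_l(F_\theta)=\kappa_l(F_0)+\theta_l$. Let $f_\theta$ be the density of $b$ under $F_\theta$. For $w\in\Theta_l$, \eqref{eq:cf} and the product rule give
\[
\frac d{dt}f_{\theta+tw}=\frac{(-1)^l}{l!}\ip{D_lw}{\nabla^lf_{\theta+tw}} .
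\]
A bounded statistic based on $u$ is a function $\phi$ on $\R^m$ with $\phi=\phi\circ P$. It is invariant under translations along the kernel of $P$. Hence, for directional derivatives,
\begin{equation}\label{eq:proj}
\int\phi\,\partial_a\varphi=\int\phi\,\partial_{Pa}\varphi,\qquad a\in\R^m,
\end{equation}
whenever $\varphi$ and $\nabla\varphi$ are integrable. Applying this to each of the $l$ derivatives, we obtain
\begin{equation}\label{eq:score}
\frac d{dt}\E_{\theta+tw}\phi=\frac{(-1)^l}{l!}\int\phi\,\ip{T_lw}{\nabla^lf_{\theta+tw}} .
\end{equation}
The bounds in Lemma \ref{l:family} justify differentiation under the integral.

Since $f_\theta$ is a product density and derivatives integrate to zero, the tensor $\nabla^lf_\theta(b)/f_\theta(b)$ is degenerate. By Lemma \ref{l:family}, each entry is a product of at most $l$ independent factors, which are bounded or, for blocks in $J_0$, Hermite polynomials. Lemma \ref{l:deg} and \eqref{eq:score} now show that the laws $\mathbb P^u_\theta$ of $u$ satisfy
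\begin{equation}\label{eq:tv}
\mathrm{TV}(\mathbb P^u_\theta,\mathbb P^u_{\theta+w})\le C|T_lw|,\qquad w\in\Theta_l,\quad|\theta|,|\theta+w|\le\eta,
\end{equation}
where $C$ does not depend on the design.

\emph{Two points.} For $0\ne c\in\Theta_l$, take
\begin{equation}\label{eq:w}
w=\epsilon\,(I+G_l)^{-1}c\big/\ip c{(I+G_l)^{-1}c}^{1/2}.
\end{equation}
Then $|w|^2+|T_lw|^2=\epsilon^2$ and $\ip cw^2=\epsilon^2\ip c{(I+G_l)^{-1}c}$. Choose $\epsilon\le\eta/2$ with $C\epsilon\le1/2$. Le Cam's two-point bound for $F_0$ and $F_w$, with $l=k$, gives the lower bound in \eqref{eq:main}.

For \eqref{eq:mom}, use $\partial\gamma_r^k/\partial\kappa_{l,r}=\binom kl\gamma_r^{k-l}$. Each of $\gamma_r^2,\dots,\gamma_r^{k-2}$ is a nonconstant polynomial in $\theta$. So there is a ball inside $\{|\theta|<\eta\}$, independent of the design, on which all of them stay away from zero. Start at its center and use \eqref{eq:w} with a smaller $\epsilon$ and with $c$ the $r$th coordinate vector. For $l\ne k-1$ this changes $\gamma_r^k$ by at least a constant times $v_{l,r}^{1/2}$. Taking the largest of the resulting bounds completes the proof.
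\end{proof}

\begin{proof}[Proof of Theorem \ref{t:oracle}]
We first derive a linearization that holds for every scalar design with $\lambda=\lambda_{\min}(G_k)>0$. Put $w=G_k^{-1}c$ and $S=T_kw$. Then
\[
|S|^2=\ip c{G_k^{-1}c},\qquad|w|\le\lambda^{-1/2}|S|,\qquad\ip c{\hat\kappa_k-\kappa_k}=\ip S{\Delta_k}.
\]
Insert \eqref{eq:rec}. The term with $a=0$ contributes $\ip S{V_k}$. Since $D_kw$ is diagonal, the Cauchy--Schwarz inequality gives $|\ip S{E\otimes E'}|\le|w||E||E'|$ for tensors $E,E'$ of positive orders that add up to $k$. Every term with $a\ge1$ has at least two factors of positive order. In such a term, the tensor $S'$ described after \eqref{eq:basis} therefore satisfies $|S'|\le|w|$. By \eqref{eq:V}, the bounds on $x_l$ and H\"older's inequality,
\begin{equation}\label{eq:lin}
\big\|\ip c{\hat\kappa_k-\kappa_k}-\ip S{V_k}\big\|_2\le C\lambda^{-1/2}|S|,
\end{equation}
uniformly on bounded subsets of $\mathcal P_{2k}$.

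Next, $I-P^{\otimes k}$ is at most the sum of the $k$ operators that act as $I-P$ on one factor and as $I$ on the others. Multiplying by $D_k^*$ and $D_k$ yields
\[
\mathrm{diag}\Big(q_r-k\sum_{j\in J_r}(1-h_j)\Big)\preceq G_k\preceq\mathrm{diag}(q_r).
\]
Under the assumptions, $\lambda\to\infty$ and $q_r(G_k^{-1})_{rr}\to1$. Let $c$ be the $r$th coordinate vector. Then $\ip S{D_kc}=1$ and $|D_kc|^2=q_r$, so
\[
|S-q_r^{-1}D_kc|^2=(G_k^{-1})_{rr}-q_r^{-1}=o(q_r^{-1}).
\]
The assertion follows from \eqref{eq:V} and \eqref{eq:lin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exact}]
Keep $w$ and $S$ as above, and scale $c$ so that $|S|=1$. Call $j$ \emph{light} if it belongs to a class for which $F_r^0$ is not normal. Let $\delta\to0$ be the largest leverage of a light index, with $\delta=0$ if there is none. From $S=P^{\otimes k}S$ and $\sum_iP_{ji}^2=h_j$ we get
\[
S_{jji_3\dots i_k}^2=\Big(\sum_iP_{ji}S_{iji_3\dots i_k}\Big)^2\le h_j\sum_iS_{iji_3\dots i_k}^2 .
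\]
Let $S^\circ$ be $S$ with all entries set to zero in which a light index is repeated. It follows that $|S-S^\circ|^2\le k^2\delta$.

\emph{Upper bound.} Let $\alpha_j$ be the multiplicity of $j$ in $\bi$. Under $F^0$, an entry of $V_k$ without repeated light indices is a product of light variables $b_j$ and of Hermite polynomials $H_{\alpha_j}(b_j)$ of normal variables. These products are orthogonal for different $\alpha=(\alpha_j)$ and have second moments $\alpha!$. Each $\alpha$ occurs $k!/\alpha!$ times, so $\E\ip{S^\circ}{V_k}^2=k!|S^\circ|^2$.

Under $F\in\mathcal U_\rho$, entries with different sets $J(\bi)$ remain orthogonal. The other covariances, of which there are at most $k^k$ per entry, change by amounts that tend to zero with $\rho$, uniformly in the design. Together with \eqref{eq:V} and \eqref{eq:lin}, this proves the second assertion.

\emph{Lower bound.} Replace each nonnormal $F_r^0$ by a nearby centered law with compact support and variance one. Form $F_\theta$ from these laws as in the proof of Theorem \ref{t:minimax}, with $\tau$ so small that the family lies in $\mathcal U_\rho$. Fix $M>0$. Since $|w|\to0$, the path $\theta=tw$, $|t|\le M$, is eventually admissible. Along it, $\ip c{\kappa_k}$ equals $t$ plus a constant. We claim that, for bounded $\phi=\phi\circ P$,
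\begin{equation}\label{eq:sharp}
\Big|\frac d{dt}\E_{tw}\phi\Big|\le\big\{(k!)^{-1/2}+C\delta^{1/2}\big\}(\E_{tw}\phi^2)^{1/2}.
\end{equation}

Write $f=\prod_jf_j$ for the density of $b$. By Lemma \ref{l:deg}, we may replace $S$ by $S^\circ$ in \eqref{eq:score} at the cost of $C\delta^{1/2}\|\phi\|_2$. For light $j$, let $\sigma_j^2\ge1$ be the variance of $f_j$ and put
\[
\omega_j(x)=\sigma_j^{-2}\int_x^\infty zf_j(z)\,dz-f_j(x).
\]
Then $\int\omega_j=0$ and
\begin{equation}\label{eq:stein}
-f_j'=\sigma_j^{-2}xf_j+\omega_j' .
\end{equation}
Since $f_j\asymp e^{-|x|/\tau}$ and $f_j$ is centered, $\omega_j$ and each of its derivatives are $O((1+|x|)f_j)$, uniformly in $\theta$.

In $\ip{S^\circ}{\nabla^kf}$, each light factor is differentiated at most once. Substitute \eqref{eq:stein} and multiply out. For each subset $E$ of the $k$ positions this gives one sum, in which the indices at the positions in $E$ are light and $\omega'$ is chosen exactly there.

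Consider $E=\emptyset$. If $j$ is not light, $b_j$ has an independent standard normal summand $\xi_j$, and $f_j^{(l)}(b_j)/f_j(b_j)=(-1)^l\E[H_l(\xi_j)\mid b_j]$. The sum is therefore $(-1)^kf\,\E[Y\mid b]$, where
\[
Y=\sum_\bi S^\circ_\bi\prod_{j\in J(\bi)\text{ light}}\sigma_j^{-2}b_j\prod_{j\in J(\bi)\text{ not light}}H_{\alpha_j}(\xi_j).
\]
By orthogonality, $\E Y^2\le k!$. This accounts for the main term in \eqref{eq:sharp}.

Now let $E$ be nonempty and contain, say, the first position. The sum has the form $\sum_\bi S^\circ_\bi\partial_{i_1}\varphi_\bi$ with $i_1$ light. Here $\varphi_\bi$ is a product function. Its factor is $f_j$ for $j\notin J(\bi)$, and its factors for $j\in J(\bi)$, among them $\omega_{i_1}$, integrate to zero. By \eqref{eq:proj}, the integral against $\phi$ is unchanged if we pass to
\[
\sum_{\bi,j}S^\circ_\bi P_{i_1j}\,\partial_j\varphi_\bi .
\]
The tensor $(\partial_j\varphi_\bi/f)$ is degenerate of order $k+1$, with entries bounded in $L^2$. The coefficient tensor has squared norm at most $\delta$. Lemma \ref{l:deg} bounds the integral by $C\delta^{1/2}\|\phi\|_2$, and \eqref{eq:sharp} follows.

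We finish with the van Trees argument \cite{gl}. Let $\phi$ estimate $t$, and let $\bar R$ be its Bayes risk for the prior density $g(t)=M^{-1}\cos^2(\pi t/2M)$ on $[-M,M]$. Integrate by parts, and apply \eqref{eq:sharp} at each point $t_0$ to $\phi-t_0$. This gives
\[
1=\int g\,\frac d{dt}\E_{tw}\phi\,dt+\int g'\,\E_{tw}(\phi-t)\,dt
\le\big\{(k!)^{-1/2}+C\delta^{1/2}+\pi/M\big\}\bar R^{1/2}.
\]
Let $n\to\infty$ and then $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:iff}]
Clearly (i) implies (ii). Assume (iii). The class $\mathcal E$ on $\R^{d_r}$ is $\W_1$-compact. On it, the cumulants are continuous and determine the law. Therefore
\[
\varrho(H,H')=\sum_{k\ge2}2^{-k}\big(|\kappa_k(H)-\kappa_k(H')|\wedge1\big)
\]
is a metric that is uniformly equivalent to $\W_1$. Let $\hat F_r$ be a measurable minimizer over $H\in\mathcal E$ of $\sum_k2^{-k}(|\kappa_k(H)-\tilde\kappa_{k,r}|\wedge1)$. Theorem \ref{t:upper} applies with $B=2k$ and gives
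\begin{equation}\label{eq:grow}
\E|\tilde\kappa_{k,r}-\kappa_{k,r}|^2\le k^{Ck}v_{k,r},\qquad F\in\mathcal E .
\end{equation}
By the triangle inequality and dominated convergence, $\E\varrho(\hat F_r,F_r)\to0$ uniformly. This proves (i).

Suppose that (iii) fails, so that $v_{k,r}$ stays away from zero along a subsequence, for some $k$. Let $F_\theta$ have the densities $f_{r,\theta}$, with $\theta$ restricted to $\Theta_k$. For small $\tau$ these laws lie in $\mathcal E$, and \eqref{eq:tv} holds for them, being the case of point masses $F_r^0$. By \eqref{eq:w}, there are $w_n\in\Theta_k$ with $|w_n|\le\eta/2$, whose $r$th components stay away from zero, such that
\[
\mathrm{TV}(\mathbb P^u_\theta,\mathbb P^u_{\theta+w_n})\le1/2\qquad\text{for all }|\theta|\le\eta/2 .
\]
The $k$th cumulant is uniformly continuous on $\mathcal E$. Hence the $r$th components of $F_\theta$ and $F_{\theta+w_n}$ are separated in $\W_1$, uniformly in $\theta$ and $n$.

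Draw $\theta$ uniformly from the ball of radius $\eta/2$, and add $w_n$ with probability $1/2$. By the two-point bound, the Bayes risk for the loss $\W_1\wedge1$ stays away from zero. These priors have uniformly bounded Lebesgue densities on the fixed ball $\{|\theta|\le\eta\}$. Under (ii), dominated convergence would force the Bayes risk to zero. So (ii) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:lev}]
For even $k$ all summands in \eqref{eq:G} are nonnegative, so $G_k\ge L_k$. Since $P_{ij}^2\le h_ih_j$, we have $P_{ij}^k\le P_{ij}^2(h_i^{k-2}+h_j^{k-2})/2$. Summation with $\sum_iP_{ij}^2\le h_j$ gives $G_k\le L_{k-1}$. Now repeat the preceding proof with symmetric laws and even $k$ only. This is possible because $f_{1,\theta}$ is symmetric when $\theta\in\Theta_k$ and $k$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rate}]
\emph{Upper bound.} We begin with (b). Let $K=\lfloor K_*/M\rfloor$ for a large constant $M$. If $K<2$, there is nothing to prove. Otherwise, $L_l\ge L_{K_*}\ge K^{MK}$ for $l\le K$. By \eqref{eq:reg} and \eqref{eq:grow},
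\[
\E\,\Xi\le K^{(C+\alpha-M)K/2},\qquad\text{where }\Xi=\sum_{l=2}^K|\tilde\kappa_{l,1}-\kappa_{l,1}| .
\]
Let $\hat F_1$ minimize $\sum_{l=2}^K|\kappa_l(H)-\tilde\kappa_{l,1}|$ over the centered laws $H$ on $[-1,1]$. Its first $K$ cumulants differ from those of $F_1$ by at most $2\Xi$. Cumulants of order $l\le K$ of such laws are bounded by $K^{2l}$. By the moment--cumulant formula, the first $K$ moments therefore differ by at most $K^{CK}\Xi$.

By Jackson's theorem, a $1$-Lipschitz function on $[-1,1]$ that vanishes at zero is within $C/K$ of a polynomial of degree $K$. This polynomial is bounded by a constant, so its Chebyshev expansion shows that its coefficients have absolute sum at most $C3^K$. Kantorovich duality gives
\[
\W_1(\hat F_1,F_1)\le C/K+K^{CK}\Xi .
\]
For large $M$ the expectation is $O(1/K_*)$. In (a), minimize over symmetric laws and use even $l$ only. For these, Corollary \ref{c:lev} gives \eqref{eq:reg} with $\alpha=0$.

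\emph{Lower bound.} Let all classes but the first be standard normal. Put $k=K_*+1$, so that $L_k<k^k$, and let $K=Mk$ for a large even constant $M$. Let $\mu_0$ and $\mu_1$ be the laws of
\[
\tfrac12\cos(2\pi U/K)\quad\text{and}\quad\tfrac12\cos\big((2U+1)\pi/K\big),
\]
where $U$ is uniform on $\{0,\dots,K-1\}$. They are symmetric. They have equal moments of orders below $K$, because both grids integrate trigonometric polynomials of these degrees exactly. A fixed fraction of the mass of $\mu_0$ is at distance at least $c/K$ from the support of $\mu_1$. Thus $\W_1(\mu_0,\mu_1)\ge c/K$.

Let $g$ be the density proportional to $\cos^{2K}(K^2x)$ on $|x|\le\pi/(2K^2)$. We compare $\mu_0*g$ with $\mu_1*g$. For large $M$ these are symmetric laws on $[-1,1]$ at distance at least $c/(2K)$. For $1\le l\le K$, Leibniz' rule gives
\[
|g^{(l)}(x)|\le g(0)(2K^3)^l\cos^{2K-l}(K^2x)
\]
on the support. Since $g(0)\pi/K^2=4^K/\binom{2K}K\le2K+1$, it follows that $\int(g^{(l)})^2/g\le K^{Cl}$.

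Write $b=\xi+\zeta$. Here $\xi$ has independent coordinates with law $\mu_0$ or $\mu_1$ on $J_1$ and is zero elsewhere. The density $f$ of $\zeta$ has factors $g$ on $J_1$ and standard normal factors elsewhere. We change the law of $\xi_j$ for one $j\in J_1$ at a time, conditioning on the other coordinates of $\xi$. For $0\le\phi=\phi\circ P\le1$, let $\psi(x)$ be the conditional expectation of $\phi(b)$ given $\xi_j=x$. Let $e_j$ be the $j$th unit vector of $\R^m$. By \eqref{eq:proj},
\[
\sup|\psi^{(K)}|\le\int|\partial_a^Kf|\qquad\text{for every $a$ with }Pa=Pe_j .
\]
We use two choices of $a$. For $a=Pe_j$, Lemma \ref{l:deg} with $S=a^{\otimes K}$ gives the bound $K^{C_1K}h_j^{K/2}$, where $C_1$ depends only on $s$. Alternatively, let $a$ equal the column $Z_j$ in the error coordinates and zero elsewhere. Then $Za=Ze_j$ and $|a|\le1$, and the normal density gives the bound $\sqrt{K!}$.

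Now use Taylor's formula, the matching moments and $2^{-K}/\sqrt{K!}\le K^{-K/2}$. The total variation distance between the two laws of $u$ is at most
\[
2\sum_{j\in J_1}\min\{K^{C_1K}h_j^{K/2},\,K^{-K/2}\}\le2\sum_{j\in J_1}(h_j/K)^{K/(4C_1+4)} .
\]
In the last step we took the geometric mean with weight $1/(2C_1+2)$ on the first term. If $M\ge4C_1+4$, the right-hand side is at most $2L_k/K^k\le2M^{-k}\le1/2$. The two-point bound gives a risk of at least $c'/K_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:random}]
Put $\Sigma=I+\sum_jz_jz_j'$. The vectors $\sqrt Nz_j$ are isotropic and sub-Gaussian. Hence, with probability tending to one, the matrix they form has all singular values in $[\sqrt q-C\sqrt N,\sqrt q+C\sqrt N]$; see \cite[Theorem 4.6.1]{ver}. Together with $\Sigma\succeq I$, this gives $c(q/N)I\preceq\Sigma\preceq C(q/N)I$. We work on this event. Since $P=Z'\Sigma^{-1}Z$, we have $h_j\asymp N/q$ for $j\in J_1$. Moreover, $\ip\theta{G_k\theta}$ is within a factor $C^k$ of
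\[
(N/q)^k\Big|\theta_1\sum_jz_j^{\otimes k}+\theta_2\sum_ie_i^{\otimes k}\Big|^2,
\]
where the $e_i$ are now the unit vectors of $\R^N$, and $\theta_2=0$ if the errors are known to be normal.

Let $\xi_j$ be the projection of $z_j^{\otimes k}$ onto the orthogonal complement of the two tensors $\E z_1^{\otimes k}$ and $\sum_ie_i^{\otimes k}$. The $\xi_j$ are independent and centered. For $k\ge2$, the second moment operator of $z_1^{\otimes k}$ has squared Hilbert--Schmidt norm $\E\ip{z_1}{z_2}^{2k}\le3/N^2$. Therefore
\[
\E\ip{\xi_1}{\xi_2}^2\le3/N^2,\qquad\E(1-|\xi_1|^2)\le2\sqrt3/N .
\]
By Markov's inequality, $|\sum_j\xi_j|^2\ge q/2$ outside an event of probability at most $C/N$. Since $L_1\le N$, we have $K_*\le\log_2N$. A union bound shows that, with probability tending to one, for all $2\le k\le\log_2N$,
\[
\frac1{v_{k,1}}=\min_{\theta_1=1}\ip\theta{(I+G_k)\theta}\ge1+C^{-k}q(N/q)^k .
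\]
In particular, \eqref{eq:reg} holds with an absolute $\alpha$.

Conversely, $1/v_{k,1}\le1+G_k(1,1)$. The expectation of $|\sum_jz_j^{\otimes k}|^2$ equals $q$ for odd $k$ and is at most $q+C_kq^2N^{-k/2}$ for even $k$. For $k\ge4$ we have $(N/q)^kq^2N^{-k/2}\le1$. Thus $1/v_{k,1}=O_{\mathbb P}(1+N^k/q^{k-1})$ for fixed $k\ge3$, which proves the first assertion.

Finally, $\log L_k=\log q-k\log(q/N)+O(k)$. Solving $L_k\ge k^k$ gives
\[
K_*\asymp\frac{\log q}{\log(q/N)+\log\log q},
\]
and Theorem \ref{t:rate} yields the second assertion.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ab} Arellano, M. and Bonhomme, S. (2012). Identifying distributional characteristics in random coefficients panel data models. \emph{Rev. Econom. Stud.} \textbf{79} 987--1020.
\bibitem{abbn} Artstein, S., Ball, K., Barthe, F. and Naor, A. (2004). On the rate of convergence in the entropic central limit theorem. \emph{Probab. Theory Related Fields} \textbf{129} 381--390.
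\bibitem{at} Avram, F. and Taqqu, M.S. (1987). Noncentral limit theorems and Appell polynomials. \emph{Ann. Probab.} \textbf{15} 767--775.
\bibitem{bp} Botosaru, I. and Powell, J.L. (2026). Moments of random coefficients in short panels. arXiv:2608.31085.
\bibitem{ch} Cox, D.R. and Hall, P. (2002). Estimation in a simple random effects model with nonnormal distributions. \emph{Biometrika} \textbf{89} 831--840.
\bibitem{fgsw} Fan, Z., Guan, L., Shen, Y. and Wu, Y. (2023). Gradient flows for empirical Bayes in high-dimensional linear models. arXiv:2312.12708.
\bibitem{fsww} Fan, Z., Shen, Y., Wang, H. and Wu, Y. (2026). Empirical Bayes linear regression in high dimensions: Method of moments and sub-linear sample complexity. arXiv:2608.16771.
\bibitem{gl} Gill, R.D. and Levit, B.Y. (1995). Applications of the van Trees inequality: A Bayesian Cram\'er--Rao bound. \emph{Bernoulli} \textbf{1} 59--79.
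\bibitem{jiang} Jiang, J. (1996). REML estimation: Asymptotic behavior and related topics. \emph{Ann. Statist.} \textbf{24} 255--286.
\bibitem{kv} Kong, W. and Valiant, G. (2017). Spectrum estimation from samples. \emph{Ann. Statist.} \textbf{45} 2218--2247.
\bibitem{mp} McCullagh, P. and Pregibon, D. (1987). $k$-statistics and dispersion effects in regression. \emph{Ann. Statist.} \textbf{15} 202--219.
\bibitem{mss} Mukherjee, S., Sen, B. and Sen, S. (2023). A mean field approach to empirical Bayes estimation in high-dimensional linear regression. arXiv:2309.16843.
\bibitem{puk} Pukelsheim, F. (1980). Multilinear estimation of skewness and kurtosis in linear models. \emph{Metrika} \textbf{27} 103--113.
\bibitem{rao} Rao, C.R. (1971). Estimation of variance and covariance components -- MINQUE theory. \emph{J. Multivariate Anal.} \textbf{1} 257--275.
\bibitem{rio} Rio, E. (2009). Moment inequalities for sums of dependent random variables under projective conditions. \emph{J. Theoret. Probab.} \textbf{22} 146--163.
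\bibitem{sr} Sz\'ekely, G.J. and Rao, C.R. (2000). Identifiability of distributions of independent random variables by linear combinations and moments. \emph{Sankhy\=a Ser. A} \textbf{62} 193--202.
\bibitem{ver} Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge Univ. Press.
\bibitem{wsz} Wu, P., Stute, W. and Zhu, L.-X. (2012). Efficient estimation of moments in linear mixed models. \emph{Bernoulli} \textbf{18} 206--228.
\bibitem{wy} Wu, Y. and Yang, P. (2020). Optimal estimation of Gaussian mixtures via denoised method of moments. \emph{Ann. Statist.} \textbf{48} 1981--2007.
\bibitem{zamir} Zamir, R. (1998). A proof of the Fisher information inequality via a data processing argument. \emph{IEEE Trans. Inform. Theory} \textbf{44} 1246--1250.
\end{thebibliography}

\end{document}
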